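\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Dir}{\mathrm{D}}
\newcommand{\Neu}{\mathrm{N}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Spin-wave free energy: a short proof]
{A short proof of the spin-wave asymptotics for the free energy of the Heisenberg ferromagnet}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Correggi, Giuliani and Seiringer proved that the free energy of the
three-dimensional quantum Heisenberg ferromagnet agrees, to leading order at
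low temperature, with that of an ideal gas of magnons. We give a short and
elementary proof of their theorem for all spins $S\geq 1/2$, with error bounds
that are uniform in $S$. It is based on Dyson's non-hermitian boson
Hamiltonian, whose interaction is controlled by the free Hamiltonian after one
application of the Cauchy--Schwarz inequality. A dimension count then compares
the low eigenvalues of the spin system with those of free bosons. The only
further information needed for this comparison is that two magnons are rarely
adjacent, which follows from a crude bound on the spectral gap.
\end{abstract}

\maketitle

\section{Introduction}

When the ground states of a system break a continuous symmetry, its
thermodynamics at low temperature should be governed by slow modulations of the
order parameter. In the quantum Heisenberg ferromagnet these are the spin waves
of Bloch \cite{B}. Spin-wave theory \cite{HP,D} treats their quanta, the
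magnons, as almost free bosons, and predicts the leading term of the free
energy. To justify the prediction one has to control both the attraction
between magnons and the constraint on their number at each site.

In three dimensions, upper bounds of the right order were found for spin $1/2$
by Conlon and Solovej \cite{CS} and by T\'oth \cite{T}, and the limit of large
spin was treated by Correggi and Giuliani \cite{CG}. The sharp result for every
fixed spin is due to Correggi, Giuliani and Seiringer \cite{CGS} (see
\cite{CGS2} for an account of the case $S=1/2$). The core of their proof is a
pointwise bound on the two-particle density of eigenfunctions. It involves a
differential inequality, reflections, random walks on $\Z^6$, and the numerical
value of a lattice Green function. Napi\'orkowski and Seiringer \cite{NS}
treated the chain, and proved the upper bound in two dimensions. The
two-dimensional lower bound was obtained by Klippel \cite{K1,K2}, whose method
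is formulated in \cite{K2} for general graphs. It extends wave functions
harmonically to the configurations in which particles collide, and bounds the
cost using effective resistances, the moving particle lemma \cite{Ch} and the
solution of Aldous' conjecture \cite{CLR}. Proofs of spontaneous magnetization
and of Bloch's law have recently been announced in \cite{O1,O2}; they play no
role here.

In this paper we give a new proof of the theorem of \cite{CGS}. It needs no
pointwise estimates, no extension of wave functions, and none of the results
just mentioned. Its starting point is the identity $HJ=J(T+W)$ of Dyson
\cite{D} and Maleev \cite{M}, in which $J$ is an explicit contraction from Fock
space to the spin space and $T$ is the free boson Hamiltonian. The interaction
$W$ is not hermitian, and this turns out to be an advantage. Both of its
lattice derivatives act to the right, where we can put a vector that is regular
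with respect to $T$. On the left, where the unknown eigenfunctions of $H$
stand, $W$ only tests whether two particles are adjacent.

Section~\ref{sec:model} contains the precise statement, an outline of the
proof, and an account of what is taken from earlier work. In
Section~\ref{sec:bosons} we derive Dyson's identity and state the eigenvalue
comparison, Theorem~\ref{thm:ev}. The two bounds on the free energy are proved
in Sections~\ref{sec:up} and~\ref{sec:low}, and Theorem~\ref{thm:ev} in
Section~\ref{sec:ev}. A routine computation for the ideal Bose gas is done in
the appendix.

The letter $C$ denotes positive numerical constants, which may change from line
to line. In particular, they never depend on $S$.

\section{Model and Main Result}\label{sec:model}

Let $S\in\{\frac12,1,\frac32,\dots\}$. For a finite set $\Lambda\subset\Z^3$,
the Heisenberg Hamiltonian on $\HH_\Lambda=\bigotimes_{x\in\Lambda}\C^{2S+1}$ is
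\begin{equation}
H_\Lambda=\sum_{\langle x,y\rangle\subset\Lambda}h_{xy}\,,\qquad
h_{xy}=S^2-\vec S_x\cdot\vec S_y\geq 0\,.
\end{equation}
Here $\vec S_x$ is the spin-$S$ operator at $x$, and each nearest neighbor bond
is counted once. With $\Lambda_\ell=\{1,\dots,\ell\}^3$, the free energy per
site is the usual thermodynamic limit
\begin{equation}
f(S,\beta)=-\lim_{\ell\to\infty}\frac{\ln Z_\ell(\beta)}{\beta\ell^3}\,,\qquad
Z_\ell(\beta)=\Tr e^{-\beta H_{\Lambda_\ell}}\,.
\end{equation}

\begin{theorem}\label{thm:f}
For every $S\geq 1/2$,
\begin{equation}\label{main}
\lim_{\beta\to\infty}S^{3/2}\beta^{5/2}f(S,\beta)=C_0:=
\frac1{(2\pi)^3}\int_{\R^3}\ln\big(1-e^{-p^2}\big)\,dp
=-\frac{\zeta(5/2)}{8\pi^{3/2}}\,.
\end{equation}
More precisely, for all $S$ and $\beta$ with $\beta S\geq C$,
\begin{equation}\label{rates}
-C(\beta S)^{-1/24}\leq S^{3/2}\beta^{5/2}f(S,\beta)-C_0\leq C(\beta S)^{-3/8}\,.
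\end{equation}
\end{theorem}

The limit \eqref{main} is \cite[Theorem~2.1]{CGS}, and the upper bound in
\eqref{rates} is the same as in that paper. The lower bound is proved there
with any exponent smaller than $1/40$ in place of $1/24$, and under the
additional condition $\beta S\geq S^\alpha$ for some $\alpha>0$.

Let us outline the proof. Throughout, we write
\begin{equation}
\tau=\beta S\,,\qquad K=\ell/\sqrt\tau\,,
\end{equation}
so that $K$ is the side of a box in units of the thermal wavelength. For the
upper bound we apply $J$ to the eigenvectors of $T$ and use Jensen's and
Markov's inequalities. No entropy estimate is needed. For the lower bound we
take boxes with slowly growing $K$, in which only states with few particles and
little energy matter, and compare the corresponding eigenvalues one by one with
those of $T$.

The localization into boxes and the cutoffs on energy and particle number,
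including Lemmas~\ref{lem:gap} and~\ref{lem:rough}, follow \cite{CGS}. The
inequality $J^*HJ\leq T$ is from \cite{NS}. We include short proofs of all of
these. Variational comparisons with the free boson spectrum appear in
\cite{NSS,NS,K1}. The closest to ours is that of Klippel \cite{K1,K2}, who also
controls collisions by the square of the free Hamiltonian and by the number of
adjacent pairs. What is new here is the derivation of such a comparison
directly from Dyson's identity and the spectral gap, in Section~\ref{sec:ev}.

\section{Boson Representation}\label{sec:bosons}

Let $\F$ be the bosonic Fock space over $\C^\Lambda$, with creation and
annihilation operators $a_x^\dagger$, $a_x$, and let $n_x=a_x^\dagger a_x$. We
identify $\HH_\Lambda$ with the subspace of $\F$ on which $n_x\leq 2S$ for all
$x$, in such a way that $S_x^3=n_x-S$. On a single site, $S^\pm=S^1\pm iS^2$
are then given by $S^+|n\rangle=\sqrt{(n+1)(2S-n)}\,|n+1\rangle$ and its
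adjoint. All Hamiltonians below conserve the particle number $\sum_xn_x$, whose
eigenspaces have finite dimension.

Define
\begin{equation}\label{def:G}
G=\prod_{x\in\Lambda}g(n_x)\,,\qquad
g(n)=\prod_{k=0}^{n-1}\Big(1-\frac k{2S}\Big)\,,
\end{equation}
with $g(0)=1$. Then $g(n)=0$ for $n>2S$, and
\begin{equation}\label{Gbound}
0\leq G\leq1\,,\qquad 1-G\leq\frac1{4S}\sum_{x\in\Lambda}n_x(n_x-1)\,.
\end{equation}
Let $J$ be the operator $G^{1/2}$, regarded as a map from $\F$ to
$\HH_\Lambda$. It is a contraction, $J^*J=G$, and $JJ^*$ is the restriction of
$G$ to $\HH_\Lambda$. For a bond $e=\langle x,y\rangle\subset\Lambda$, oriented
in either way, we put $b_e=a_x-a_y$, and
\begin{equation}\label{def:TW}
T=S\sum_e b_e^\dagger b_e\,,\qquad
W=\frac12\sum_{e=\langle x,y\rangle}a_x^\dagger a_y^\dagger\,b_e^2\,.
\end{equation}
Thus $T$ describes free bosons with one-particle Hamiltonian $-S\Delta$, where
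$\Delta$ is the graph (Neumann) Laplacian of $\Lambda$.

\begin{lemma}[\cite{D,M,NS}]\label{lem:dyson}
We have $H_\Lambda J=J(T+W)$ and $J^*H_\Lambda J\leq T$.
\end{lemma}

\begin{proof}
Let $u_x=1-n_x/(2S)$. The recursion $g(n+1)=(1-\frac n{2S})g(n)$ gives
\[
S_x^+J=\sqrt{2S}\,Ja_x^\dagger\,,\qquad
S_x^-J=\sqrt{2S}\,Ju_xa_x\,,\qquad
Ga_x^\dagger=a_x^\dagger u_xG\,.
\]
Since $h_{xy}=S(n_xu_y+n_yu_x)-\frac12(S_x^+S_y^-+S_y^+S_x^-)$, the first two
relations imply
\begin{equation}\label{bond}
h_{xy}J=SJ\big(a_x^\dagger u_y-a_y^\dagger u_x\big)b_e\,.
\end{equation}
The bracket equals $b_e^\dagger+\frac1{2S}a_x^\dagger a_y^\dagger b_e$, which
proves the identity. From \eqref{bond} and the third relation we also get
$J^*h_{xy}J=S\,b_e^\dagger\,u_xu_yG\,b_e$. As $0\leq u_xu_yG\leq1$, this proves
the inequality.
\end{proof}

The main step in the lower bound on $f$ is the following comparison, which is
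proved in Section~\ref{sec:ev}.

\begin{theorem}\label{thm:ev}
Let $\Lambda=\Lambda_\ell$ with $\ell\geq3$. Let $E_1\leq E_2\leq\dots$ and
$E_1^0\leq E_2^0\leq\dots$ be the eigenvalues of $H_\Lambda$ and of $T$,
respectively, in the sector with $N$ particles, repeated according to
multiplicity. Then each $E_j$ satisfies
\begin{equation}\label{ev}
E_j\geq\Big(1-CNS^{-1/2}(E_j/S)^{3/10}\Big)E_j^0\,.
\end{equation}
\end{theorem}

We shall also need the partition function of the ideal gas. Let
$\epsilon(p)=\sum_{i=1}^32(1-\cos p^i)$ and
\[
\Lambda_\ell^{\Neu}=\tfrac\pi\ell\{0,\dots,\ell-1\}^3\setminus\{0\}\,,\qquad
\Lambda_\ell^{\Dir}=\tfrac\pi\ell\{1,\dots,\ell-1\}^3\,.
\]
On $\Lambda_\ell$, the operator $-\Delta$ has a simple eigenvalue $0$, and its
other eigenvalues are $\epsilon(p)$, $p\in\Lambda_\ell^\Neu$. On
$\Lambda_{\ell-1}$ with Dirichlet boundary conditions, it has the eigenvalues
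$\epsilon(p)$, $p\in\Lambda_\ell^\Dir$, with normalized eigenfunctions
$\varphi_p(x)=(2/\ell)^{3/2}\prod_i\sin(p^ix^i)$. For $\#\in\{\Neu,\Dir\}$ let
\begin{equation}
\Xi_\ell^\#(\tau)=\prod_{p\in\Lambda_\ell^\#}\big(1-e^{-\tau\epsilon(p)}\big)^{-1}\,.
\end{equation}
The following standard estimates are proved in the appendix.

\begin{lemma}\label{lem:free}
If $\tau\geq1$ and $K=\ell/\sqrt\tau\geq1$, then
\begin{equation}\label{free1}
\big|K^{-3}\ln\Xi_\ell^\#(\tau)+C_0\big|\leq C\big(K^{-1}+\tau^{-1}\big)
\end{equation}
for both boundary conditions, and
\begin{equation}\label{free2}
\sum_{p\in\Lambda_\ell^\Dir}\frac{1+\tau\epsilon(p)}{e^{\tau\epsilon(p)}-1}\leq CK^3\,.
\end{equation}
\end{lemma}

\section{Proof of Theorem~\ref{thm:f}; Upper Bound}\label{sec:up}

\begin{proposition}\label{prop:up}
If $\tau\geq C$, then $S^{3/2}\beta^{5/2}f(S,\beta)\leq C_0+C\tau^{-3/8}$.
\end{proposition}

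\begin{proof}
Take $\ell=\lceil\tau^{7/8}\rceil$, so that $\tau^{3/8}\leq K\leq2\tau^{3/8}$,
and $\Lambda=\Lambda_{\ell-1}$. Let $H^\Dir$ and $T^\Dir$ be obtained from
$H_\Lambda$ and $T$ by adding $Sn_x$ for each bond that joins a site
$x\in\Lambda$ to the complement of $\Lambda$. Then $T^\Dir$ describes free
bosons with Dirichlet boundary conditions. Lemma~\ref{lem:dyson} and
$J^*n_xJ\leq n_x$ give $J^*H^\Dir J\leq T^\Dir$.

Compress $H_{\Lambda_{k\ell}}$ to the subspace where $n_y=0$ at all sites $y$
having a coordinate divisible by $\ell$. For such $y$, the compression of
$h_{xy}$ is $Sn_x$. The compressed Hamiltonian is therefore at most a sum of
$k^3$ independent copies of $H^\Dir$. By the min-max principle,
$Z_{k\ell}(\beta)\geq(\Tr e^{-\beta H^\Dir})^{k^3}$, and hence
\begin{equation}\label{locD}
S^{3/2}\beta^{5/2}f(S,\beta)\leq-K^{-3}\ln\Tr e^{-\beta H^\Dir}\,.
\end{equation}

Let $\phi_\nu\in\F$ be the unit vector with $\nu_p$ particles in the mode
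$\varphi_p$, $p\in\Lambda_\ell^\Dir$. These vectors form an eigenbasis of
$T^\Dir$. Denote their energies by $E_\nu$ and their particle numbers by
$N_\nu$, and let $w_\nu=\|J\phi_\nu\|^2$. Using $JJ^*\leq1$, then Jensen's
inequality and $J^*H^\Dir J\leq T^\Dir$, we get
\begin{equation}\label{jensen}
\Tr e^{-\beta H^\Dir}\geq\sum_\nu\langle J\phi_\nu,e^{-\beta H^\Dir}J\phi_\nu\rangle
\geq\sum_{\nu:\,w_\nu>0}w_\nu\,e^{-\beta E_\nu/w_\nu}\,.
\end{equation}
To estimate $w_\nu$, expand $a_x=\sum_p\varphi_p(x)a_p$. The vectors
$a_pa_q\phi_\nu$ belonging to different unordered pairs $\{p,q\}$ are
orthogonal, so
$\|a_x^2\phi_\nu\|^2\leq2(\sum_p\varphi_p(x)^2\nu_p)^2\leq CN_\nu^2\ell^{-6}$.
By \eqref{Gbound},
\begin{equation}\label{wnu}
1-w_\nu\leq\frac1{4S}\sum_x\|a_x^2\phi_\nu\|^2\leq CN_\nu^2\ell^{-3}\,.
\end{equation}

The left side of \eqref{free2} is the mean of $N_\nu+\beta E_\nu$ with respect
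to the probabilities $e^{-\beta E_\nu}/\Xi_\ell^\Dir(\tau)$. By Markov's
inequality, the $\nu$ with $N_\nu+\beta E_\nu\leq CK^3$ have total probability
at least $1/2$. For these $\nu$ and large $\tau$, \eqref{wnu} gives
$1-w_\nu\leq CK^6\ell^{-3}\leq C\tau^{-3/8}\leq1/2$, and so
$\beta E_\nu/w_\nu\leq\beta E_\nu+CK^3\tau^{-3/8}$. Keeping only these terms in
\eqref{jensen}, we find
\[
\Tr e^{-\beta H^\Dir}\geq\tfrac14\,\Xi_\ell^\Dir(\tau)\,e^{-CK^3\tau^{-3/8}}\,.
\]
The claim now follows from \eqref{locD} and \eqref{free1}.
\end{proof}

\section{Proof of Theorem~\ref{thm:f}; Lower Bound}\label{sec:low}

Together with Proposition~\ref{prop:up}, the following gives
Theorem~\ref{thm:f}.

\begin{proposition}\label{prop:low}
If $\tau\geq C$, then $S^{3/2}\beta^{5/2}f(S,\beta)\geq C_0-C\tau^{-1/24}$.
\end{proposition}

Since $h_{xy}\geq0$, removing bonds increases the partition function. Hence,
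for all $k$ and $\ell$,
\begin{equation}\label{locN}
Z_{k\ell}(\beta)\leq Z_\ell(\beta)^{k^3}\,,\qquad
S^{3/2}\beta^{5/2}f(S,\beta)\geq-K^{-3}\ln Z_\ell(\beta)\,.
\end{equation}
Define the total spin $S^T$ by $S^T(S^T+1)=(\sum_{x\in\Lambda_\ell}\vec S_x)^2$,
and let $M=S\ell^3-S^T$. The Hilbert space is an orthogonal sum of $SU(2)$
multiplets, on each of which $H_{\Lambda_\ell}$ is constant and $M$ equals an
integer $m\in[0,S\ell^3]$. Such a multiplet has dimension at most $2S\ell^3+1$,
and contains one state for each particle number $m,m+1,\dots,2S\ell^3-m$.

It is convenient to realize $\C^{2S+1}$ as the symmetric subspace of
$(\C^2)^{\otimes2S}$. Each site then carries $2S$ spins $1/2$, which we call
\emph{slots}, and $n_x$ counts the slots at $x$ that point up. There is exactly
one multiplet with $m=0$. It consists of the vectors that are symmetric in all
$2S\ell^3$ slots.

The next lemma is \cite[Proposition~5.2]{CGS}. We prove it by the path method
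for transpositions, as in \cite{DS}.

\begin{lemma}\label{lem:gap}
We have $H_{\Lambda_\ell}\geq SM/(12\ell^2)$.
\end{lemma}

\begin{proof}
For two spins $1/2$ one has $\frac14-\vec s\cdot\vec s\,'=\frac14(1-\pi)^2$,
where $\pi$ exchanges them. A vector $\psi\in\HH_{\Lambda_\ell}$ is symmetric
in the slots of each site, and hence, for any $x\neq y$,
\[
\langle\psi,h_{xy}\psi\rangle=S^2\|(1-\pi_{xy})\psi\|^2\,,
\]
where $\pi_{xy}$ exchanges the first slots of $x$ and $y$. Let $\gamma_{xy}$ be
the shortest path from $x$ to $y$ that adjusts the three coordinates in order.
It has at most $3\ell$ bonds, and $\pi_{xy}$ is a product of the exchanges
$\pi_e$, $e\in\gamma_{xy}$, in which each occurs at most twice. For unitaries,
$\|(1-UU')\psi\|\leq\|(1-U)\psi\|+\|(1-U')\psi\|$. Therefore
\[
\langle\psi,h_{xy}\psi\rangle
\leq S^2\Big(2\sum_{e\in\gamma_{xy}}\|(1-\pi_e)\psi\|\Big)^2
\leq12\ell\sum_{e\in\gamma_{xy}}\langle\psi,h_e\psi\rangle\,.
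\]
A bond belongs to $\gamma_{xy}$ for at most $\ell^4$ ordered pairs $(x,y)$,
since it fixes two of their six coordinates. Summing over the pairs gives
\[
12\ell^5H_{\Lambda_\ell}\geq\sum_{x\neq y}h_{xy}
=S\ell^3(S\ell^3+1)-S^T(S^T+1)\geq S\ell^3M\,.\qedhere
\]
\end{proof}

As in \cite{CGS}, this yields a bound that is correct up to logarithms.

\begin{lemma}\label{lem:rough}
Let $\tau\geq C$, and let $\ell$ be a multiple of
$\ell_0=\lfloor(\tau/(48\ln\tau))^{1/2}\rfloor$. Then
$\ln Z_\ell(\beta/2)\leq CK^3(\ln(S\tau))^{5/2}$.
\end{lemma}

\begin{proof}
In $\Lambda_{\ell_0}$, the number of multiplets with $M=m$ is at most the
dimension of the $m$-particle sector, hence at most $\ell_0^{3m}$. Since
$\ell_0^3e^{-\tau/(24\ell_0^2)}\leq\tau^{3/2}\tau^{-2}\leq1/2$,
Lemma~\ref{lem:gap} gives
\[
Z_{\ell_0}(\beta/2)\leq(2S\ell_0^3+1)\sum_{m\geq0}\ell_0^{3m}e^{-m\tau/(24\ell_0^2)}
\leq4S\ell_0^3+2\,.
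\]
By \eqref{locN}, $\ln Z_\ell(\beta/2)\leq(\ell/\ell_0)^3\ln(4S\ell_0^3+2)$,
which implies the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:low}]
Let $\lambda=S\tau\geq\tau/2$. Since $\ell_0\leq\sqrt\tau$, we can choose a
multiple $\ell$ of $\ell_0$ with $\lambda^{1/24}\leq K\leq2\lambda^{1/24}$. Put
\[
E_*=\frac2\beta\ln Z_\ell(\beta/2)\,,\qquad
N=\big\lfloor\min\{12\ell^2E_*/S,\ S\ell^3\}\big\rfloor\,.
\]
The eigenvalues above $E_*$ contribute at most
$e^{-\beta E_*/2}Z_\ell(\beta/2)=1$ to $Z_\ell(\beta)$. By
Lemma~\ref{lem:gap}, a multiplet of energy at most $E_*$ has
$m\leq N\leq S\ell^3$, and so contains a state with exactly $N$ particles. In
the notation of Theorem~\ref{thm:ev}, we thus have
\begin{equation}\label{onesector}
Z_\ell(\beta)\leq1+(2S\ell^3+1)\sum_{j:\,E_j\leq E_*}e^{-\beta E_j}\,.
\end{equation}

Lemma~\ref{lem:rough} gives $E_*/S\leq CK^3\tau^{-1}(\ln\lambda)^{5/2}$ and
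$N\leq CK^5(\ln\lambda)^{5/2}$. By Theorem~\ref{thm:ev}, the eigenvalues in
\eqref{onesector} satisfy $E_j\geq(1-\delta)E_j^0$, where
\[
\delta=CNS^{-1/2}(E_*/S)^{3/10}
\leq CK^{59/10}\lambda^{-3/10}(\ln\lambda)^{13/4}\leq C\lambda^{-1/24}\,.
\]
Here we used $S^{-1/2}\leq CS^{-3/10}$ and
$\frac{59}{240}-\frac3{10}<-\frac1{24}$. In particular, $\delta\leq1/2$ for
large $\tau$. For $N$ free bosons, the occupation of the zero mode is
determined by the other occupation numbers, so
$\sum_je^{-(1-\delta)\beta E_j^0}\leq\Xi_\ell^\Neu((1-\delta)\tau)$.
Consequently,
\[
\ln Z_\ell(\beta)\leq\ln(2S\ell^3+2)+\ln\Xi_\ell^\Neu\big((1-\delta)\tau\big)\,.
\]
The first term is at most $C\ln\lambda\leq CK^2$. Applying \eqref{free1} to the
second, with $(1-\delta)\tau$ in place of $\tau$, we obtain
\[
K^{-3}\ln Z_\ell(\beta)\leq-C_0+C\big(\delta+K^{-1}+\tau^{-1}\big)
\leq-C_0+C\tau^{-1/24}\,.
\]
In view of \eqref{locN}, this is the desired bound.
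\end{proof}

\section{Proof of Theorem~\ref{thm:ev}}\label{sec:ev}

The proof uses only Lemmas~\ref{lem:dyson} and~\ref{lem:gap}. Let
\begin{equation}
Q=\sum_{x\in\Lambda}n_x(n_x-1)+2\sum_{\langle x,y\rangle\subset\Lambda}n_xn_y
\end{equation}
be the number of ordered pairs of particles at distance at most $1$. We show in
Step~1 that $Q$ is small at low energy, and in Step~2 that $Q$ and $T$ together
control $W$. The eigenvalues are compared in Step~3.

\subsection{Step 1}
A state of low energy is nearly symmetric in every small cube, and in a
symmetric state the particles are spread uniformly. This leads to the following
bound.

\begin{lemma}\label{lem:pairs}
Let $\psi\in\HH_{\Lambda_\ell}$ be a unit vector with $N$ particles. If
$\langle\psi,H_{\Lambda_\ell}\psi\rangle\leq S\eta$ and $\eta\geq\ell^{-5}$,
then $\langle\psi,Q\psi\rangle\leq CN^2\eta^{3/5}$.
\end{lemma}

\begin{proof}
Since $Q\leq N^2$, we may assume $\eta<1$. Then $r=\lceil\eta^{-1/5}\rceil$
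satisfies $2\leq r\leq\ell$. Cover $\{1,\dots,\ell\}$ by the intervals
$\{1,\dots,r\}$, $\{r,\dots,2r-1\}$, and so on, with the last one shifted back
to end at $\ell$. Their products are cubes $B$ of side $r$. Every bond lies in
at least one of these cubes, and every site in at most $27$.

Let $n_B=\sum_{x\in B}n_x$, let $Q_B\leq n_B^2$ be the analogue of $Q$ for $B$,
and let $P_B$ be the projection onto maximal total spin in $B$. The operators
$Q_B$, $P_B$ and $H_B$ commute with $n_B$. In the range of $P_B$, given
$n_B=n$, the slots pointing up form a uniformly distributed $n$-element subset
of the $2Sr^3$ slots of $B$. Two given distinct slots both point up with
probability at most $n^2/(2Sr^3)^2$, and there are at most $7(2S)^2r^3$ ordered
pairs of slots at distance at most $1$. Hence $P_BQ_BP_B\leq7r^{-3}n_B^2$.
Moreover, $1-P_B\leq12r^2H_B/S$ by Lemma~\ref{lem:gap}. As $Q_B\geq0$, it
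follows that
\[
Q_B\leq2P_BQ_BP_B+2(1-P_B)Q_B(1-P_B)\leq Cn_B^2\big(r^{-3}+r^2H_B/S\big)\,.
\]
We now sum over $B$, using $Q\leq\sum_BQ_B$, $n_B\leq N$, $\sum_Bn_B\leq27N$
and $\sum_BH_B\leq27H_{\Lambda_\ell}$. The result is
$\langle\psi,Q\psi\rangle\leq CN^2(r^{-3}+r^2\eta)\leq CN^2\eta^{3/5}$.
\end{proof}

\subsection{Step 2}
Here we use that both derivatives in $W$ stand on the right.

\begin{lemma}\label{lem:W}
For $N$-particle vectors $\psi\in\HH_\Lambda$ and $\phi\in\F$,
\[
|\langle\psi,JW\phi\rangle|\leq\frac{\langle\psi,Q\psi\rangle^{1/2}}{2\sqrt S}\,\|T\phi\|\,.
\]
\end{lemma}

\begin{proof}
By \eqref{def:TW} and the Cauchy--Schwarz inequality,
\[
|\langle\psi,JW\phi\rangle|\leq\frac12
\Big(\sum_{\langle x,y\rangle}\|a_xa_yJ^*\psi\|^2\Big)^{1/2}
\Big(\sum_e\|b_e^2\phi\|^2\Big)^{1/2}.
\]
The first sum equals
$\sum_{\langle x,y\rangle}\langle\psi,n_xn_yG\psi\rangle
\leq\frac12\langle\psi,Q\psi\rangle\leq S\langle\psi,Q\psi\rangle$.
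For the second, let $a_p$ be the annihilation operators of the Neumann modes.
Then $\sum_eb_e^\dagger Xb_e=\sum_p\epsilon(p)a_p^\dagger Xa_p$ for any
operator $X$. Using this twice, we get
\[
\sum_e(b_e^\dagger)^2b_e^2\leq\sum_{e,e'}b_e^\dagger b_{e'}^\dagger b_{e'}b_e
=\Big(\sum_p\epsilon(p)a_p^\dagger a_p\Big)^2-\sum_p\epsilon(p)^2a_p^\dagger a_p
\leq\frac{T^2}{S^2}\,.\qedhere
\]
\end{proof}

\subsection{Step 3}
We can now prove \eqref{ev}. The case $j=1$ is trivial, since $E_1^0=0$. Let
$j\geq2$. Then $E_j^0>0$. Since only one multiplet has $m=0$,
Lemma~\ref{lem:gap} also gives $E_j/S\geq1/(12\ell^2)\geq\ell^{-5}$.

We work in the $N$-particle sectors. By a dimension count, the span of the
first $j$ eigenvectors of $H_\Lambda$ contains a unit vector $\psi$ such that
$J^*\psi$ is orthogonal to the first $j-1$ eigenvectors of $T$. Thus
$\|H_\Lambda\psi\|\leq E_j$, and we can write
\[
J^*\psi=T\phi\qquad\text{with}\qquad\|\phi\|\leq\|J^*\psi\|/E_j^0\,.
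\]
Let $q=(\langle\psi,Q\psi\rangle/(4S))^{1/2}$. By Lemmas~\ref{lem:dyson}
and~\ref{lem:W},
\[
\|J^*\psi\|^2=\langle\psi,JT\phi\rangle
=\langle H_\Lambda\psi,J\phi\rangle-\langle\psi,JW\phi\rangle
\leq\Big(\frac{E_j}{E_j^0}+q\Big)\|J^*\psi\|\,,
\]
so that $\|J^*\psi\|\leq E_j/E_j^0+q$. On the other hand, \eqref{Gbound} shows
that $\|J^*\psi\|^2\geq1-q^2$, and hence $\|J^*\psi\|\geq1-q$. We conclude that
\[
E_j\geq(1-2q)E_j^0\,.
\]
Finally, Lemma~\ref{lem:pairs} with $\eta=E_j/S$ gives
$q\leq CNS^{-1/2}(E_j/S)^{3/10}$. This proves Theorem~\ref{thm:ev}.\qed

\appendix
\section{Proof of the Auxiliary Lemma}

\begin{proof}[Proof of Lemma~\ref{lem:free}]
For $t\geq1/2$ let
\[
\theta(t)=\sum_{j=1}^{\ell-1}e^{-2t(1-\cos(\pi j/\ell))}\,,\qquad
v(t)=\frac\ell\pi\int_0^\pi e^{-2t(1-\cos s)}\,ds\,.
\]
The integrand is decreasing, so $v-1\leq\theta\leq v$. By Laplace's method,
$v(t)=\ell(4\pi t)^{-1/2}(1+\OO(t^{-1}))$. The sum
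$\sum_{p\in\Lambda_\ell^\#}e^{-t\epsilon(p)}$ equals $\theta^3$ in the
Dirichlet case and $(1+\theta)^3-1$ in the Neumann case. Both differ from $v^3$
by at most $3v^2+3v$. Expanding the logarithm, we obtain
\[
\ln\Xi_\ell^\#(\tau)=\sum_{k\geq1}\frac1k\sum_{p\in\Lambda_\ell^\#}e^{-k\tau\epsilon(p)}
=\sum_{k\geq1}\frac1k\bigg[\frac{K^3\big(1+\OO(\tau^{-1})\big)}{(4\pi k)^{3/2}}
+\OO\Big(\frac{K^2}{\sqrt k}\Big)\bigg],
\]
which is \eqref{free1}. Since $(1+s)/(e^s-1)\leq2/(e^{s/2}-1)$ for $s>0$, the
left side of \eqref{free2} is at most
$2\sum_{k\geq1}\theta(k\tau/2)^3\leq CK^3\sum_{k\geq1}k^{-3/2}$.
\end{proof}

\end{document}
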